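\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sp}{{\mathcal S}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}

\title[Doppler spectra of vector fields]{Doppler spectra of vector fields:\\ The uniqueness theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Doppler spectral transform of a vector field $f$ on $\R^n$ assigns to every line the distribution of the values taken on it by the longitudinal component of $f$. We solve the uniqueness problem for this transform in all dimensions $n\ge2$. Two smooth compactly supported fields have the same spectra if and only if they differ by reversal of the radial velocity in disjoint ellipsoidal shells, each layer of which moves rigidly apart from a dilation.
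\end{abstract}

\maketitle

\section{Introduction}

Let $f$ be a compactly supported real vector field on $\R^n$, $n\ge2$. Its ray transform is
$$
If(x,\xi)=\int_{-\infty}^\infty\langle f(x+t\xi),\xi\rangle\,dt\qquad(x\in\R^n,\ |\xi|=1).
$$
This transform annihilates gradients of compactly supported functions. It determines the solenoidal part of $f$ and nothing more \cite[Chapter 2]{Sh}.

In place of the integral of $\langle f,\xi\rangle$ over a line, one can record the whole distribution of its values. This gives the \emph{Doppler spectral transform}
\begin{equation}\label{1.1}
\Sp f(x,\xi)[\varphi]=\int_{-\infty}^\infty\varphi\big(\langle f(x+t\xi),\xi\rangle\big)\,dt,
\end{equation}
where $\varphi$ runs over continuous functions with $\varphi(0)=0$. The transform $\Sp$ is nonlinear, and $If$ is the first moment of $\Sp f$.

To what extent do the spectra determine the field, including its potential part? The question goes back to Sparr, Str{\aa}hl\'en, Lindstr\"om and Persson \cite{SSLP}, who noticed that $\Sp f=\Sp(-f)$ for a rotation invariant radial field. Andersson \cite{An} showed that the higher moments of $\Sp f$ give a system of nonlinear differential equations for the potential part. For a potential field $f=\nabla u$ on $\R^3$, Lionheart \cite[Section 5]{Li} recovered the Hessian of $u$ from the second moment, up to sign, wherever it is nondegenerate. He left open the uniqueness problem for general fields.

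We find all pairs of smooth compactly supported fields with equal spectra. The equality $\Sp f=\Sp g$ holds exactly when every component of the set $\{f\ne g\}$ is a shell between two levels of a positive quadratic function $q$, and on this shell
$$
f=v(q)+R(q)x+\lambda(q)\nabla q,\qquad g=v(q)+R(q)x-\lambda(q)\nabla q
$$
with skew-symmetric matrices $R(q)$. No genericity, smallness or nondegeneracy is assumed. We also show that the statement is false for fields that are merely continuous.

The transform \eqref{1.1} models the frequency spectrum of a narrow acoustic beam scattered by a moving fluid \cite{SSLP}. It is also the basic vector example in histogram tomography \cite{Li}.

\section{Basic definitions}

We fix notation and list the standard facts to be used.

\subsection{Vector fields and shells}
Smooth means $C^\infty$. Vectors are columns, and differentials of functions are rows. We write $DV$ for the Jacobian matrix of a field $V$, and $\adj$ for the adjugate matrix. In the plane, $x^\perp=(-x_2,x_1)$.

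The letter $q$ always denotes a function $q(x)=\langle G(x-x_0),x-x_0\rangle$ with a positive definite symmetric matrix $G$. A \emph{shell} is a set $\{r_1<q<r_2\}$ with $0\le r_1<r_2<\infty$.

\subsection{Nash functions}
A smooth function $\psi$ on a ball is a \emph{Nash function} if $P(x,\psi(x))=0$ for some nonzero polynomial $P$. Nash functions are real analytic and semialgebraic. They are preserved by sums, products, differentiation and restriction to segments \cite[Section 2.9 and Proposition 8.1.8]{BCR}.

\begin{lemma}\label{L2.1}
If $\psi\in C_0^\infty(\R)$ is Nash near every point where $\psi\ne0$, then $\psi\equiv0$.
\end{lemma}

\begin{proof}
Otherwise take a maximal open interval on which $\psi$ is locally Nash and not identically zero. By analyticity the interval is bounded, and one polynomial equation holds on all of it. Let $t_0$ be an endpoint. On the inner side of $t_0$, the function $\psi$ is the sum of a convergent Puiseux series. Since $\psi$ is smooth, this is its Taylor series at $t_0$, which is therefore nonzero. Hence $\psi\neq0$ in a punctured neighborhood of $t_0$, and the same argument applies on the outer side. So $\psi$ is Nash near $t_0$, contrary to maximality.
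\end{proof}

\subsection{Quadrics}\label{S2.3}
A connected surface in $\R^3$ with two transversal smooth foliations by straight segments lies in a plane or in a nondegenerate quadric. In the second case the foliations are the two rulings.

We also need the Maschke--Pick--Berwald theorem \cite[Theorem II.4.5]{NS} in the following form. Consider a connected smooth hypersurface in $\R^{d+1}$, $d\ge2$. Suppose that near each of its points it is, in some affine coordinates, the graph of a function whose quadratic Taylor term at that point is nondegenerate and divides the cubic term. (This says that the affine cubic form vanishes.) Then the hypersurface lies in a nondegenerate quadric.

\subsection{Elliptic equations}\label{S2.4}
Let $u$ solve a homogeneous linear elliptic equation of second order in a planar domain, with smooth real coefficients and no term of order zero. If $u$ is not constant, its critical points are isolated \cite{HW}. If $u$ and the equation are smooth up to a smooth boundary arc, the equation remains elliptic there, and $u$ has zero Cauchy data on the arc, then $u=0$ \cite[Theorem 17.2.6]{Ho}.

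\section{The uniqueness theorem}

\begin{theorem}\label{Th3.1}
Let $n\ge2$ and $f,g\in C_0^\infty(\R^n;\R^n)$. Then $\Sp f=\Sp g$ if and only if every connected component of the set $\{f\ne g\}$ is a shell $\{r_1<q<r_2\}$ on which
\begin{equation}\label{3.1}
f=v(q)+R(q)x+\lambda(q)\nabla q,\qquad g=v(q)+R(q)x-\lambda(q)\nabla q.
\end{equation}
Here $q,v,R,\lambda$ depend on the component, and $v,R,\lambda$ take values in vectors, skew-symmetric matrices and nonzero reals respectively.
\end{theorem}

Uniqueness can thus fail at $f$ only if $f$ is affine on each of a family of ellipsoids.

\begin{corollary}
Let $f\in C_0^\infty(\R^n;\R^n)$. Suppose there is no ellipsoid on which $f$ coincides with an affine field $v+Cx$ with $C+C^T$ definite. Then $\Sp f$ determines $f$ among all fields in $C_0^\infty(\R^n;\R^n)$.
\end{corollary}

For example, this applies to every divergence-free $f$, because such an affine field has nonzero flux through the ellipsoid. The competing field is not assumed to be divergence-free. So the spectra show whether a flow is incompressible, which $If$ cannot do.

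Some regularity is necessary in Theorem \ref{Th3.1}.

\begin{proposition}
Let $\Gamma\subset\R^2$ be any smooth simple closed curve. For small $\varepsilon>0$ there are continuous compactly supported fields $f,g$ such that $\Sp f=\Sp g$ and $\{f\ne g\}$ is the open $\varepsilon$-neighborhood of $\Gamma$.
\end{proposition}

\begin{proof}
Each point $x$ of this neighborhood is at distance $\varepsilon$ from exactly two points $\beta_\pm(x)\in\Gamma$, one ahead of the nearest point and one behind it. They merge on the boundary of the neighborhood. Put $f^\perp=x-\beta_+(x)$ and $g^\perp=x-\beta_-(x)$, and extend both by the same continuous compactly supported field.

The map $(\alpha,\beta)\mapsto\alpha+\beta$ of the torus $\{|\alpha|=\varepsilon\}\times\Gamma$ covers the neighborhood twice, with opposite orientations. In any positively oriented Cartesian coordinates, and for any continuous $\varphi$ of two variables, we get
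$$
\int\big[\varphi(x_2,f_1)-\varphi(x_2,g_1)\big]dx
=\pm\int\varphi(\alpha_2+\beta_2,\alpha_2)\,(d\alpha_1\wedge d\beta_2+d\beta_1\wedge d\alpha_2).
$$
The first term on the right vanishes on integration over $\Gamma$, and the second on integration over the circle. So the spectra agree on the lines $x_2=\text{const}$, and hence on all lines.
\end{proof}

We now outline the proof of Theorem \ref{Th3.1}. The main case is $n=2$. Put $V=f^\perp$ and $W=g^\perp$. In Section 4 we show that the free motions $x+sV(x)$ and $x+sW(x)$ carry Lebesgue measure to the same density. This gives a function $\Theta$ of three variables which is affine along two families of lines.

In Section 5 we prove that these lines are tangent to a foliation by surfaces, except possibly where $\Theta$ is affine in all variables. The surfaces are doubly ruled, and they produce the ellipses of the theorem (Section 6). Where $\Theta$ is affine, both $V$ and $W$ solve a system of Monge--Amp\`ere type
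\begin{equation}\label{3.2}
\tr DV=a+bx,\qquad \det DV=c+bV,
\end{equation}
with constants $a,c$ and a constant row $b$. The system may change type. We exclude this case in Section 7. Section 8 passes to $n\ge3$ by means of plane sections.

\section{Reduction to two families of lines}

In Sections 4--7 we assume that $f,g\in C_0^\infty(\R^2;\R^2)$ and $\Sp f=\Sp g$. Put
$$
V=f^\perp,\qquad W=g^\perp,\qquad w=V-W,\qquad\Omega=\{w\neq0\}.
$$
Fix $\varepsilon>0$ so small that $\Phi^V_s(x)=x+sV(x)$ and $\Phi^W_s(x)=x+sW(x)$ are diffeomorphisms of $\R^2$ for $|s|<\varepsilon$. Let $\Sigma=(-\varepsilon,\varepsilon)\times\R^2$, with coordinates $(s,y)$.

\begin{proposition}
There is a function $\Theta\in C^\infty(\Sigma)$ such that
\begin{equation}\label{4.1}
\Theta(s,x+sV(x))=\tr DV(x)+s\det DV(x),
\end{equation}
and the same identity holds with $W$ in place of $V$.
\end{proposition}

\begin{proof}
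Let $|\xi|=1$ and $x=p\xi^\perp+t\xi$. Then $\langle x+sV(x),\xi^\perp\rangle=p+s\langle f(x),\xi\rangle$. Integrating first in $t$ and using $\Sp f=\Sp g$, we obtain
$$
\int_{\R^2}\Big(e^{ik\langle x+sV(x),\xi^\perp\rangle}-e^{ik\langle x+sW(x),\xi^\perp\rangle}\Big)dx=0\qquad(k\in\R).
$$
Thus the compactly supported signed measure $(\Phi_s^V)_*dx-(\Phi_s^W)_*dx$ has zero Fourier transform. So the two image measures have a common density $1/J(s,\cdot)$, where
$$
J(s,x+sV(x))=\det(I+sDV(x)),
$$
and likewise for $W$. Define $\Theta$ by $J=1+s\Theta$.
\end{proof}

We call the segments $s\mapsto(s,x+sV(x))$ in $\Sigma$ the \emph{$V$-lines}, and define $W$-lines in the same way. They are the trajectories of smooth vector fields
$$
L=\partial_s+\langle\widetilde V,\nabla_y\rangle,\qquad M=\partial_s+\langle\widetilde W,\nabla_y\rangle
$$
on $\Sigma$, with $\widetilde V=V$ and $\widetilde W=W$ at $s=0$. By \eqref{4.1}, $L^2\Theta=M^2\Theta=0$. Put
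$$
K=\det(L,M,[L,M]).
$$
This function vanishes for large $|y|$.

At $s=0$, formula \eqref{4.1} gives $\tr DV=\tr DW=:\tau$. Hence $f-g=\nabla u$ and $w=(\nabla u)^\perp$ with $u\in C_0^\infty(\R^2)$. By a \emph{trajectory} without further qualification we mean a trajectory of $w$ in $\Omega$. By Sard's theorem, closed trajectories are dense in $\Omega$.

The derivative of \eqref{4.1} at $s=0$ gives $\det DV-\det DW=d\tau\,w$. Let $e_f,e_g$ be the symmetric parts of $Df,Dg$. Since $\det DV=\det e_f+\tau^2/4$ and $e_f-e_g=D^2u$, this reads
\begin{equation}\label{4.2}
\tfrac12\tr\big(\adj(e_f+e_g)\,D^2u\big)=d\tau\,(\nabla u)^\perp\qquad\text{on }\R^2.
\end{equation}

Call a set $Z\subset\Sigma$ \emph{saturated} if it is a union of $V$-lines and also a union of $W$-lines. Put $Z_0=\{x:(0,x)\in Z\}$. Complements, closures and interiors of saturated sets are saturated, and these operations commute with $Z\mapsto Z_0$.

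\begin{lemma}\label{L4.2}
If a saturated set $Z$ is closed or open, then $Z_0$ is invariant under the flow of $w$.
\end{lemma}

\begin{proof}
It suffices to treat closed sets. The maps $(\Phi_s^W)^{-1}\Phi_s^V=\mathrm{id}+sw+O(s^2)$ preserve $Z_0$. Their $k$-th iterates with $s=t/k$ converge to the time $t$ map of the flow.
\end{proof}

\section{Integrability of the two families}

\begin{proposition}\label{P5.1}
$K=0$ on the support of the Hessian $D^2\Theta$.
\end{proposition}

The graph of $\Theta$ has two lines through each point where $L\ne M$. For algebraic threefolds with this property there are classification theorems of B.~Segre and of Mezzetti and Portelli; see \cite{MP}. Our graph is only smooth, and we first show that it is algebraic where $K\neq0$. The dimension count used for this is modeled on Siegel's proof of the algebraic dependence of meromorphic functions \cite{Si}.

\begin{lemma}\label{L5.2}
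If $K\ne0$ on a ball $B\subset\Sigma$, then $\Theta$ is Nash on $B$.
\end{lemma}

\begin{proof}
Let $E_d$ be the space of $\psi\in C^\infty(B)$ with $L^{d+1}\psi=M^{d+1}\psi=0$. We claim that $\dim E_d\le(d+1)^3$.

Let $\mathcal U$ be the graded algebra with generators $X,Y$ and relations $[X,[X,Y]]=[Y,[X,Y]]=0$. The quotient $\mathcal U/(\mathcal UX^{d+1}+\mathcal UY^{d+1})$ is the irreducible $\mathfrak{sl}_3$-module of highest weight $(d,d)$, which has dimension $(d+1)^3$ \cite[\S\S21.4, 24.3]{Hu}. Choose words in $X,Y$ that form a basis of the quotient, the empty word among them. Let $P_j$ be the corresponding words in $L,M$.

The fields $L,M,[L,M]$ form a frame. So $[L,[L,M]]$ and $[M,[L,M]]$ are combinations, with smooth coefficients, of words of length at most two. By the Leibniz rule, words of length $k$ in $L,M$ therefore satisfy the relations of $\mathcal U$ modulo smooth combinations of shorter words. Induction on the length shows that for each word $P$ there are smooth functions $a_j$ with $P\psi=\sum a_jP_j\psi$ for all $\psi\in E_d$. Consequently the vector $(P_j\psi)$ satisfies a homogeneous linear ordinary differential equation along every curve in $B$. Its value at one point determines $\psi$, and the claim follows.

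The functions $s,y_1,y_2,\Theta$ lie in $E_1$, so every polynomial of degree at most $d$ in them lies in $E_d$. For large $d$ we have $\binom{d+4}4>(d+1)^3$, and some nonzero polynomial in these four functions vanishes identically.
\end{proof}

Call $v\in\R^2$ \emph{admissible} at $p\in\Sigma$ if the following holds near $p$ on the line through $p$ with direction $(1,v)$: the function $\Theta$ is affine, and $J\,d_y\Theta$ is a polynomial of degree at most two. Differentiating \eqref{4.1} in $x$, we find
$$
(J\,d_y\Theta)(s,x+sV)=d_x(\tr DV+s\det DV)\,\adj(I+sDV).
$$
Hence $\widetilde V(p)$, and likewise $\widetilde W(p)$, is admissible at $p$.

\begin{lemma}\label{L5.3}
There is no ball at every point of which $K\neq0$, $D^2\Theta\ne0$, and infinitely many vectors are admissible.
\end{lemma}

\begin{proof}
Suppose there is such a ball. We shrink it freely, and assume that $D^2\Theta$ has constant rank. By Lemma \ref{L5.2}, $\Theta$ is analytic. For admissible $v$, the quadratic form $D^2\Theta$ and the cubic form $D^3\Theta$ vanish at $(1,v)$.

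\emph{Rank one.} The null vectors $L,M$ span the kernel of $D^2\Theta$. This kernel is tangent to the fibers of $\nabla\Theta$, so $K=0$, a contradiction.

\emph{Rank three.} The cubic $D^3\Theta$ vanishes at infinitely many points of the nondegenerate conic $D^2\Theta=0$, so it is divisible by $D^2\Theta$. By Section \ref{S2.3}, the graph of $\Theta$ lies in a nondegenerate quadric $F=0$. We use homogeneous coordinates $(t,s,y_1,y_2,\theta)$, and put $\widehat J=t^2+s\theta$. On the graph we have $F_\theta\ne0$ and $\Theta_{y_1}=-F_{y_1}/F_\theta$.

Let $H=\{F_\theta=0\}$ be the $F$-orthogonal complement of the $\theta$-axis. The form $F|_H$ has rank at least three. So the complex projective surface $Y=H\cap\{F=0\}$ is irreducible and spans $H$.

An admissible vector at $p$ gives a line in the quadric on which the binary form $F_\theta$ divides $\widehat JF_{y_1}$. Hence $\widehat JF_{y_1}$ vanishes where this line meets $H$. The lines of the quadric through the point of the graph over $p$ meet $H$ in a nondegenerate conic, and different points $p$ give different conics. The form $\widehat JF_{y_1}$ has infinitely many zeros on each of these conics, so it vanishes on $Y$. Since $F_{y_1}$ does not vanish identically on $H$, we get $\widehat J|_H=\kappa F|_H$. Here $\kappa\neq0$ because $\widehat J$ is irreducible.

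Now $H$ contains a nonzero vector with $t=s=\theta=0$. It lies in the kernel of $\widehat J$, so it is $F$-orthogonal to $H$. It must then lie on the $\theta$-axis, a contradiction.

\emph{Rank two.} The null cone of $D^2\Theta$ contains $L$ and $M$, so it consists of two real planes. At each point one of them contains infinitely many admissible directions. By Taylor expansion, $\Theta$ is affine on that plane and $J\,d_y\Theta$ is a polynomial of degree at most two on it. For each of the two plane fields this is a closed condition on the point. So on a smaller ball it holds for one and the same field. A plane on which $\Theta$ is affine is null at all its points. Hence these planes foliate the ball, and $s$ is not constant on any of them.

Write the leaves as $\pi_r=0$, with $\Theta=\ell_r$ on the leaf. Here $\pi_r,\ell_r$ are affine functions depending smoothly on a parameter $r$. With a dot for $\partial/\partial r$, we have
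$$
d\Theta=d\ell_r-(\dot\ell_r/\dot\pi_r)\,d\pi_r.
$$
The rank is two, so $\dot\ell_r/\dot\pi_r$ is not constant on the leaf. On the other hand, $J\dot\ell_r/\dot\pi_r$ is a polynomial of degree at most two there. In homogeneous coordinates on the leaf it follows that $\dot\pi_r$ divides $t^2+s\ell_r$. This form is reducible only if $\ell_r$ is a combination of $t$ and $s$, and then so is $\dot\pi_r$. Thus $\Theta$ and $\dot\pi_r$ depend only on $s$ on each leaf. The statement about $\dot\pi_r$ means that the direction of $d_y\pi_r$ is independent of $r$. After a rotation we conclude that $\Theta=\Theta(s,y_1)$ on the ball.

Both null plane fields are now preimages of line fields in the $(s,y_1)$-plane, so they are integrable. As $K\ne0$, the fields $L$ and $M$ lie in different ones. Therefore the graph of $\Theta(s,y_1)$ is doubly ruled and not planar, and it lies in a nondegenerate quadric $\mathcal Q$. The map $\iota=(s,y_1,\Theta):\Sigma\to\R^3$ sends the $V$-lines meeting the ball into one ruling of $\mathcal Q$, and the $W$-lines meeting the ball into the other.

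Let $Z$ be the union of all balls in $\Sigma$ with this last property, with the same $\mathcal Q$ and the same order of rulings. The $V$-lines meeting such a ball fill a connected open set that $\iota$ maps into $\mathcal Q$. So the $W$-lines meeting this open set are also mapped to lines of $\mathcal Q$, and by continuity these belong to the second ruling. The same holds with $V$ and $W$ interchanged. Hence $Z$ is saturated.

On $\overline Z$ the differential $d\iota$ has rank two, so $\Theta_{y_2}=0$. Also $d\iota(L)\neq d\iota(M)$ there, because the two rulings are disjoint closed families of lines. Thus $w_1\neq0$ on the nonempty closed set $\overline{Z_0}$. This set lies in $\supp w$, so it is compact. By Lemma \ref{L4.2} it is invariant under the flow of $w$. Then $w_1=0$ at a point of $\overline{Z_0}$ where $x_1$ is maximal, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P5.1}]
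Put $\psi=K|D^2\Theta|^2$, and let $B$ be a ball on which $\psi\neq0$. By Lemma \ref{L5.2} and the Tarski--Seidenberg theorem, the pairs $(p,v)$ with $v$ admissible at $p\in B$ form a semialgebraic set. By Lemma \ref{L5.3}, its fibers are finite over a dense semialgebraic subset of $B$. Over this subset, the graph of each component of $\widetilde V$ and $\widetilde W$ lies in a semialgebraic set of dimension at most three in $\R^4$. Such a set lies in the zero set of a nonzero polynomial. By continuity, $\widetilde V$ and $\widetilde W$ are Nash on $B$, and so is $\psi$.

Lemma \ref{L2.1}, applied on the lines parallel to the $y_1$-axis, gives $\psi\equiv0$.
\end{proof}

\section{Ellipses}

\begin{proposition}\label{P6.1}
Let $U$ be a component of $\Omega$. Either $U$ is a shell on which \eqref{3.1} holds, or $V$ and $W$ solve on $U$ the system \eqref{3.2} with the same $a,b,c$.
\end{proposition}

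We first record some consequences of \eqref{3.2}. Put
$$
P=DV-\tfrac\tau2I,\qquad\Delta=\Delta_V=-\det P=-\det e_f,\qquad \chi(\sigma,y)=\sigma^2+a\sigma+c+by.
$$
Then $P^2=\Delta I$. If \eqref{3.2} holds on an open set, then on its closure
\begin{equation}\label{6.1}
\det(\sigma I+DV)=\chi(\sigma,\sigma x+V),\qquad\Delta=\tfrac14(a+bx)^2-c-bV,\qquad d\Delta=-bP.
\end{equation}

Call an ellipse $\gamma=\{q=1\}$ \emph{special} if, on $\gamma$,
\begin{equation}\label{6.2}
V=v+\omega x+\lambda(\nabla q)^\perp,\qquad W=v+\omega x-\lambda(\nabla q)^\perp
\end{equation}
with constants $v\in\R^2$, $\omega\in\R$, $\lambda\ne0$. A special ellipse is a trajectory. The notion is invariant under affine changes of $x$, with $V,W$ transformed as vectors. The $V$-lines and $W$-lines issuing from $\gamma$ lie on a quadric $Q(s,y)=0$ with $Q(0,\cdot)=q-1$. For $q=|x|^2$ it is given by
$$
Q=|y-sv|^2-(1+\omega s)^2-4\lambda^2s^2.
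$$
Let $E\subset\Omega$ be the union of all special ellipses. Let $\mathcal A=\Sigma\setminus\supp D^2\Theta$ be the set of points near which $\Theta$ is affine. Since $L^2\Theta=M^2\Theta=0$, the set $\mathcal A$ is saturated. Near a connected open subset of $\mathcal A_0$ we have $\Theta=a+by+cs$. By \eqref{4.1}, both $V$ and $W$ solve \eqref{3.2} on that subset.

\begin{lemma}\label{L6.2}
{\rm(i)} If $\gamma$ is a closed trajectory and $K=0$ near $\{0\}\times\gamma$, then $\gamma$ is a special ellipse.

{\rm(ii)} The set $E$ is closed in $\Omega$, and $\Omega\setminus E\subset\mathcal A_0$.
\end{lemma}

\begin{proof}
(i) By the Frobenius theorem, short pieces of the $V$-lines through $\gamma$ form a surface that is also ruled by $W$-lines. It lies in a plane or a quadric. It meets $\{s=0\}$ transversally in a closed curve, so it lies in a quadric and $\gamma$ is an ellipse. We may assume that $\gamma$ is the unit circle. The quadric is then $|y-sv|^2=1+2\omega s+\mu s^2$ for some $v,\omega,\mu$. On $\gamma$ this gives $\langle V-v,x\rangle=\omega$ and $|V-v|^2=\mu$, and the same for $W$. Since $V\ne W$, we obtain \eqref{6.2}.

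(ii) Let $x_j\to x_*\in\Omega$, with $x_j$ on a special ellipse $\gamma_j$. On $\gamma_j$ we have
$$
w(x)=w(x_j)+C_j(x-x_j),\qquad (V+W)(x)=(V+W)(x_j)+2\omega_j(x-x_j),
$$
where $\tr C_j=0$ and $\det C_j>0$. Every direction is tangent to $\gamma_j$, so $C_j$ and $\omega_j$ are bounded in terms of $DV$ and $DW$. Passing to a subsequence, we get the same formulas on the trajectory through $x_*$, with $\tr C=0$ and $\det C\ge0$. If $\det C=0$, this trajectory is a nonconstant polynomial in time, which is impossible in the bounded set $\Omega$. So $\det C>0$, and the trajectory is a special ellipse. Thus $E$ is closed in $\Omega$.

The set $\supp D^2\Theta$ is the closure of its interior $\mathcal N$, and $\mathcal N$ is saturated. By Lemma \ref{L4.2}, Proposition \ref{P5.1} and (i), every closed trajectory meeting $\mathcal N_0$ is special. These trajectories are dense in $\Omega\setminus\mathcal A_0$, so this set lies in $E$.
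\end{proof}

\begin{lemma}\label{L6.3}
The set $E$ is open.
\end{lemma}

\begin{proof}
A special ellipse has an annular neighborhood foliated by closed trajectories, the levels of $u$. Suppose $E$ is not open. By Lemma \ref{L6.2}, there is then a special ellipse $\gamma$ and an open annulus $G$ disjoint from $E$, bounded by $\gamma$ and a nearby trajectory. Both fields solve \eqref{3.2} on $\overline G$. We may take $G$ as thin as we wish.

Let $Q$ be the polynomial associated with $\gamma$. Define smooth functions $A,B$ by
\begin{equation}\label{6.3}
Q(s,x+sV)-Q(0,x)\det(I+sDV)=sA(x)+s^2B(x).
\end{equation}
They vanish on $\gamma$. We claim that they vanish on $G$.

On $\overline G$ we have $d_x\det(I+sDV)=sb(I+sDV)$. So the $x$-differential of the left-hand side of \eqref{6.3} equals
$$
\big[d_yQ(s,x+sV)-sQ(0,x)b-d_yQ(0,x)\adj(I+sDV)\big](I+sDV).
$$
The bracket is affine in $s$ and vanishes at $s=0$. Comparing powers of $s$, we obtain
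\begin{equation}\label{6.4}
dB=dA\,DV.
\end{equation}
By \eqref{6.2}, the vector $DV\,w$ is transversal to $\gamma$. Both $dA\,w$ and $dA\,DV\,w=dB\,w$ vanish on $\gamma$, so $dA=0$ on $\gamma$.

The field $Y=Pw$ is also transversal to $\gamma$. We may assume that $Yu\ne0$ on $\overline G$, so that every point of $G$ is joined to $\gamma$ by an integral arc of $Y$. By \eqref{6.1}, $Y\Delta=-(bw)\Delta$. Hence the sign of $\Delta$ is constant on each arc.

Where $\Delta<0$, the equation $d(dA\,DV)=0$ is elliptic, because $DV$ has no real eigenvectors. Each component of $G\cap\{\Delta<0\}$ adjoins an arc of $\gamma$ on which $\Delta<0$. By Section \ref{S2.4} and \eqref{6.4}, $A=B=0$ on it.

Let $\Delta(x_*)\ge0$, and let $-\sigma$ be an eigenvalue of $DV(x_*)$. With this fixed $\sigma$ put
$$
X=\adj(\sigma I+DV)w=(\sigma+\tau/2)w-Y.
$$
Since $Xu=-Yu$, an integral arc of $X$ joins $x_*$ to $\gamma$ in $\overline G$. Along it, $y=\sigma x+V$ satisfies $\dot y=\chi(\sigma,y)w$ by \eqref{6.1}. Initially $\chi=0$, so $y$ is constant and $(\sigma I+DV)X=0$ on the arc. By \eqref{6.4}, $\sigma A+B$ is constant on the arc, and so vanishes at $x_*$. If $\Delta(x_*)>0$, there are two values of $\sigma$, and $A=B=0$ at $x_*$.

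If $b\ne0$, then by \eqref{6.1} and \eqref{6.2} the function $\Delta$ agrees on $\gamma$ with a polynomial whose quadratic part is $(bx)^2/4$. It has finitely many zeros on the ellipse. So $\{\Delta=0\}$ is nowhere dense in $G$, and the claim follows by continuity. If $b=0$, then $\Delta$ is constant, and only the case $\Delta\equiv0$ remains. There $\sigma=-a/2$ is constant and $\sigma A+B\equiv0$. Hence $YA=dA\,Pw=d(\sigma A+B)\,w=0$, and again $A=B=0$. The claim is proved.

By \eqref{6.3}, $Q/J$ is constant on the $V$-lines issuing from $G$. The same proof applies to the $W$-lines. Since $d(Q/J)\neq0$ near $\{0\}\times G$, we get $K=0$ there. Lemma \ref{L6.2}(i) now gives $G\subset E$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P6.1}]
By the two lemmas, either $U\subset\mathcal A_0$, which gives \eqref{3.2}, or $U\subset E$. In the latter case, write the special ellipses near a given one as $\{u=r\}=\{q_r=1\}$. Five points determine a conic, so $q_r$ depends smoothly on $r$. Differentiating $q_{u(x)}(x)=1$ gives $\nabla q_r+\dot q_r\nabla u=0$. By \eqref{6.2}, $\dot q_r$ is constant on $\{q_r=1\}$. Thus $\dot q_r$ is a linear combination of $q_r$ and $1$, and all these ellipses are levels of one function $q$.

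By connectedness, $U$ is a shell on which \eqref{6.2} holds with $v,\omega,\lambda$ depending on $q$. Rotating the fields back through a right angle gives \eqref{3.1}.
\end{proof}

\section{Uniqueness for the system \eqref{3.2}}

\begin{proposition}\label{P7.1}
There is no component $U$ of $\Omega$ on which $V$ and $W$ solve the same system \eqref{3.2}.
\end{proposition}

Throughout this section we suppose that $U$ is such a component. Then $V\neq W$ in $U$ and $V=W$ on $\partial U$. Nothing is known about the regularity of $\partial U$. The proof uses four lemmas.

\begin{lemma}\label{L7.2}
$\Delta_V\ge0$ and $\Delta_W\ge0$ on $\overline U$.
\end{lemma}

\begin{proof}
Let $x_*\in\partial U$ and $\Delta_V(x_*)<0$. By \eqref{6.1}, $\Delta_W(x_*)=\Delta_V(x_*)$, so $e_f$ and $e_g$ are definite at $x_*$. If their signs are opposite, then $D^2u(x_*)$ is definite. If their signs agree, then \eqref{4.2} is elliptic near $x_*$. In both cases $x_*$ is an isolated zero of $w$, and hence an interior point of $\overline U$.

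Suppose the minimum of $\Delta_V$ on $\overline U$ is negative. Then it is attained at an interior point of $\overline U$, where $0=d\Delta=-bP$ with $P$ invertible. So $b=0$ and $\Delta_V$ is a negative constant. But then every point of the compact set $\overline U$ is interior, which is absurd. The proof for $W$ is the same.
\end{proof}

The roots $\sigma_\pm=-\tau/2\pm\sqrt{\Delta_V}$ of $\det(\sigma I+DV)$ are therefore real and continuous on $\overline U$.

\begin{lemma}\label{L7.3}
There is a continuous map $T_+(\sigma,x)$, defined for $x\in\overline U$ and $\sigma_+(x)<\sigma\le\infty$, such that $T_+(\infty,x)=x$ and $z=T_+(\sigma,x)$ satisfies
\begin{equation}\label{7.1}
\sigma z+W(z)=\sigma x+V(x)
\end{equation}
for finite $\sigma$. Moreover, $z=x$ if $x\in\partial U$, and $z\in U$ if $x\in U$. There is a map $T_-$ with the same properties for $-\infty\le\sigma<\sigma_-(x)$.
\end{lemma}

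\begin{proof}
The two cases are symmetric, and we construct $T_+$. For large $\sigma$, equation \eqref{7.1} has a unique solution $z$ for each $x\in\R^2$. Continue it to smaller $\sigma$ by the equation $(\sigma I+DW(z))\dot z=x-z$, as long as the matrix stays invertible. This defines a continuous map $T$ on an open set. Let $T'$ be the corresponding map with $V$ and $W$ interchanged.

If $x$ and $z$ lie in $\overline U$ and satisfy \eqref{7.1}, then by \eqref{6.1}
\begin{equation}\label{7.2}
\det(\sigma I+DW(z))=\det(\sigma I+DV(x)).
\end{equation}
The right-hand side is positive and increasing for $\sigma>\sigma_+(x)$. For $x\in\partial U$, both $T$ and $T'$ are therefore defined and equal to $x$ on this half-line. For $x\in U$, the solution stays in $U$ on the whole half-line unless it reaches $\partial U$. If it first does so at $\sigma>\sigma_+(x)$, call $(\sigma,x)$ an \emph{exit}, and call \eqref{7.2} its determinant. Define exits for $T'$ likewise. We must show that there are no exits.

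At an exit of $T$ we have $z\ne x$ and $\sigma z+V(z)=\sigma x+V(x)$. So $\sigma$ is bounded above on exits, and the same holds for $T'$. Suppose there are exits with determinant at least $\delta>0$. Let $\sigma_0$ be the supremum of $\sigma$ over such exits of both kinds. By symmetry we may take such exits $(\sigma_k,x_k)$ of $T$ converging to $(\sigma_0,x_0)$. Then $\det(\sigma_0I+DV(x_0))\ge\delta$ and $\sigma_0>\sigma_+(x_0)$. The point $x_0$ has no exit above $\sigma_0$. Thus $T$ is defined at $(\sigma_0,x_0)$, and
$$
z_k=T(\sigma_k,x_k)\to z_0=T(\sigma_0,x_0)\in\partial U.
$$

We claim that $z_0=x_0$. This is clear if $x_0\in\partial U$. Otherwise, for $\sigma>\sigma_0$, the point $z(\sigma)=T(\sigma,x_0)$ lies in $U$. The determinant \eqref{7.2} stays at least $\delta$ for $\sigma\ge\sigma_0$. By continuity, $\sigma$ stays above the larger root for $W$ at $z(\sigma)$. By the choice of $\sigma_0$, the point $x'(\sigma)=T'(\sigma,z(\sigma))$ is defined for $\sigma>\sigma_0$. It is a continuous solution of $\sigma x'+V(x')=\sigma x_0+V(x_0)$, equal to $x_0$ for large $\sigma$. By the inverse function theorem it equals $x_0$ for all $\sigma>\sigma_0$. In the limit, $x_0=T'(\sigma_0,z_0)=z_0$.

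So the distinct points $x_k$ and $z_k$ both tend to $x_0$, and they have the same image under $x\mapsto\sigma_kx+V(x)$. This contradicts the invertibility of $\sigma_0I+DV(x_0)$.
\end{proof}

Define continuous maps $F_\pm=(\sigma_\pm,\ \sigma_\pm x+V):\overline U\to\R^3$. Put
$$
U^+=U\cap\{\Delta_V>0\},\qquad U^0=U\cap\{\Delta_V=0\}.
$$

\begin{lemma}\label{L7.4}
If $U^+$ is not empty, there are paths $\gamma_\pm:[0,1]\to\overline U$ with endpoints on $\partial U$ and with the following properties. They embed $(0,1)$ smoothly in $U^+$, they cross transversally at a point $x_0\in U^+$, and $F_\pm$ is constant on $\gamma_\pm$.
\end{lemma}

\begin{proof}
\emph{Step 1. The leaves.} Let $F=(\sigma,y)$ be one of the maps $F_\pm$ on $U^+$. We have $dy=\sigma I+DV+x\,d\sigma$. Differentiating $\chi(F)=0$ gives
$$
(2\sigma+a+bx)\,d\sigma=-b(\sigma I+DV),\qquad\text{where }\ 2\sigma+a+bx=\pm2\sqrt\Delta.
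$$
So $dF$ has rank one, and its kernel is that of $\sigma I+DV$. The components of the fibers of $F$ are smooth curves, closed as subsets of $U^+$. We call them leaves. The leaves of $F_+$ and $F_-$ are transversal.

No leaf is compact. Indeed, by the constant rank theorem, the image of $dF$ is spanned along a leaf by a fixed vector $(\sigma',y')$. Thus $\sigma I+DV=(y'-\sigma'x)\nu$, where the row $\nu$ annihilates the tangent to the leaf. The trace of this matrix is $\pm2\sqrt\Delta\neq0$, so the field $y'-\sigma'x$ is transversal to the leaf. If the leaf were a closed curve, this field would vanish at a point $p$ inside it. Then $y'=\sigma'p$ and $\sigma'\ne0$, and the relation $(2\sigma+a)\sigma'+by'=0$ gives $2\sigma+a+bp=0$. This is impossible, since the affine function $2\sigma+a+bx$ has a strict sign on the leaf.

\emph{Step 2. The set $U^0$.} If $b=0$, then $\Delta$ is a positive constant and $U^0$ is empty. If $b\neq0$, we make an affine change of $x$ and add a constant vector to both fields, so that $\tr DV=x_1$ and $\det DV=V_1$. Then $\Delta=x_1^2/4-V_1$. Put $\eta=\partial_1V_2$, and denote derivatives of $\Delta$ and $\eta$ by subscripts. On $\overline U$ we have
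\begin{equation}\label{7.3}
P=\begin{pmatrix}-\Delta_1&-\Delta_2\\ \eta&\Delta_1\end{pmatrix},\qquad
\eta\Delta_2=\Delta_1^2-\Delta,\qquad \eta_2=\tfrac12+\Delta_{11}.
\end{equation}

Let $x_*\in U^0$ and $h=\Delta_{11}(x_*)\ge0$. For $x$ near $x_*$ and small $t$,
$$
0\le\Delta(x_1+t,x_2)\le\Delta(x)+t\Delta_1(x)+\tfrac12(h+\tfrac12)t^2.
$$
Minimizing in $t$ gives Glaeser's inequality $\Delta_1^2\le(2h+1)\Delta$. Hence $-\Delta\le\eta\Delta_2\le2h\Delta$ near $x_*$. Restrict this to the vertical line $x_*+(0,t)$. If $\eta(x_*)\neq0$, Gronwall's inequality gives $\Delta=0$ for small $t$. If $\eta(x_*)=0$, then $\eta=(h+\frac12+o(1))t$. So $t\Delta_2\le\kappa\Delta$ for small $t$, with some $\kappa<2$. Then $|t|^{-\kappa}\Delta$ is nonincreasing in $|t|$ and tends to zero as $t\to0$, and again $\Delta=0$.

It follows that $U^0$ meets every open coordinate rectangle contained in $U$ in a union of full vertical segments. By \eqref{7.3}, $F_+=F_-$ is constant on each segment.

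\emph{Step 3. Each end of a leaf converges to a point of $\partial U\cup U^0$.} Let $(\sigma,y)$ be the value of $F$ on the leaf. The limit set of an end is a compact connected subset of $\partial U\cup U^0$. Suppose it contains a point $x_*$ with $\sigma I+DV(x_*)\ne0$. Near $x_*$ the set $\{\sigma x+V=y\}$ lies in one smooth arc. The leaf omits $x_*$, so it cannot run through this arc. Hence the end converges to $x_*$.

Otherwise $DV=-\sigma I$ on the limit set. Then $b\ne0$, and the limit set is a point or a segment of the line $x_1=-2\sigma$. On such a segment $P=0$. So \eqref{7.3} gives $\Delta=\Delta_1=0$ and $\Delta_{11}=-\frac12$ there. Thus $\Delta\le0$ near the midpoint of the segment, which therefore is not a limit of points of $U^+$. So the limit set is a point.

\emph{Step 4. The choice of $x_0$.} Cover $U$ by countably many open coordinate rectangles contained in $U$. Suppose a leaf ends at a point $x_*\in U^0$ of one of them. On the leaf $x_1+2\sigma=\pm2\sqrt\Delta$, so the leaf stays strictly on one side of the vertical line through $x_*$. It also avoids the vertical segments that make up $U^0$. Hence the segment through $x_*$ borders a component of the complement of $U^0$ in the rectangle. There are only countably many such segments.

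So the leaves with an end in $U^0$ lie in countably many fibers of $F_+$ and $F_-$, and these have measure zero in $U^+$. Take $x_0\in U^+$ outside these fibers. Let $\gamma_\pm$ be the leaves through $x_0$, with their endpoints added.
\end{proof}

The last lemma is the classical description of the rulings of a developable surface (cf.\ \cite{HN}). We give a proof because we need it up to $\partial U$.

\begin{lemma}\label{L7.5}
Let $X$ be a smooth field on $\R^2$ with $DX$ nilpotent on $\overline U$. Consider a closed segment in $\overline U$ that starts at a point $x_*$ with $DX(x_*)\ne0$ and is directed along $\ker DX(x_*)$. On this segment $X$ is constant, and $DX$ is nonzero with constant kernel.
\end{lemma}

\begin{proof}
Let the segment be parallel to the $x_1$-axis. Put $\mu=\partial_2X_1$, so that $\mu(x_*)\ne0$, and put $\theta=-\partial_1X_1/\mu$. Where $\mu\neq0$ in $U$, we have $dX_1=\mu(dx_2-\theta\,dx_1)$ and $dX_2=\theta\,dX_1$. Therefore
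$$
\partial_1\theta+\theta\,\partial_2\theta=0,\qquad\partial_1\mu+\partial_2(\mu\theta)=0.
$$
These identities and their derivatives extend to $\overline U\cap\{\mu\ne0\}$. As long as $\mu\ne0$ along the segment, they give $\theta=0$, then $\partial_1\partial_2\theta=-(\partial_2\theta)^2$, and then $\partial_1^2(1/\mu)=0$. So $1/\mu$ stays bounded. Hence $\mu\neq0$ and $\theta=0$ on the whole segment.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P7.1}]
Suppose first that $U^+$ is not empty. Take the paths of Lemma \ref{L7.4}, and let $(\sigma_\pm,y_\pm)$ be the constant values of $F_\pm$ on them. A common point of the paths satisfies $(\sigma_+-\sigma_-)x=y_+-y_-$, so it is $x_0$. Thus the map $(t,t')\mapsto\gamma_+(t)-\gamma_-(t')$ of the unit square has degree $\pm1$ at the origin.

For $0<\delta\le\infty$ put $\gamma_\pm^\delta(t)=T_\pm(\sigma_\pm\pm\delta,\gamma_\pm(t))$. By Lemma \ref{L7.3}, this homotopy fixes the endpoints and keeps all other points in $U$. So an endpoint of one path never lies on the other, and the degree does not change. Hence $\gamma_+^\delta$ and $\gamma_-^\delta$ have a common point $z_\delta$. By \eqref{7.1},
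$$
\sigma_\pm z_\delta+W(z_\delta)=y_\pm+O(\delta).
$$
Letting $\delta\to0$, we obtain $z_\delta\to x_0$ and $W(x_0)=V(x_0)$. This is false, since $x_0\in U$.

Therefore $\Delta_V=0$ on $U$, and by symmetry $\Delta_W=0$. By \eqref{6.1}, $bw=0$ on $U$. Since $U$ contains closed trajectories, $b=0$. We subtract $ax/2$ from both fields, after which $DV$ and $DW$ are nilpotent on $\overline U$. They do not both vanish identically, since $w$ is not constant on $\overline U$. So we may assume that some component $V_i$ has nonzero derivative along a segment $\Gamma\subset U$.

From $x\in\Gamma$, follow a ray in the direction of $\ker DV(x)$ to its first point $p(x)$ on $\partial U$. By Lemma \ref{L7.5}, $V(p(x))=V(x)$ and $DV(p(x))\neq0$. If $Dw(p(x))=0$, the same lemma applied to $W$ gives $W(x)=W(p(x))=V(x)$, which is false. So $p(x)$ belongs to the set $N=\{w=0,\ Dw\ne0\}$.

The set $N$ is covered by countably many relatively open subsets, each contained in a smooth arc. It has at most countably many isolated points. If $p=p(x)$ is not isolated in $N$, then $Dw(p)$ annihilates the tangent to the corresponding arc. Being traceless, $Dw(p)$ is then nilpotent. Two nilpotent $2\times2$ matrices with nilpotent difference are linearly dependent. So $Dw(p)$ is a nonzero multiple of $DV(p)$, and $p$ is a critical point of the restriction of $V_i$ to the arc.

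By Sard's theorem, the set $V_i(\Gamma)=\{V_i(p(x)):x\in\Gamma\}$ has measure zero. But it is an interval of positive length. This contradiction completes the proof.
\end{proof}

\section{Proof of Theorem \ref{Th3.1}}

Suppose that \eqref{3.1} holds on a shell. Parametrize a line by $x+t\xi$ so that $q$ is even in $t$. The intersection of the line with the shell is symmetric about $t=0$. Since $R(q)$ is skew-symmetric, $\langle v(q)+R(q)(x+t\xi),\xi\rangle$ is even in $t$, while $\lambda(q)\langle\nabla q,\xi\rangle$ is odd. So the reflection $t\mapsto-t$ carries $\langle f,\xi\rangle$ to $\langle g,\xi\rangle$ on this intersection. Summing over the components of $\{f\neq g\}$, we get $\Sp f=\Sp g$.

Conversely, let $\Sp f=\Sp g$. For $n=2$ the assertion follows from Propositions \ref{P6.1} and \ref{P7.1}. Let $n\ge3$. On every affine two-dimensional plane $\Pi$, the tangential parts of $f$ and $g$ have equal spectra. By Section 4 their difference is curl-free. Hence $f-g=\nabla u$ with $u\in C_0^\infty(\R^n)$. Put $m=(f+g)/2$. By the planar case, each component of $\{d(u|_\Pi)\ne0\}$ is a shell whose ellipses are the level curves of $u$. Moreover,
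\begin{equation}\label{8.1}
\langle m(x)-m(z),x-z\rangle=0
\end{equation}
for any two points $x,z$ of one such ellipse.

We first show that the levels of $u$ in $\{\nabla u\neq0\}$ consist of ellipsoids, by the classical argument for hypersurfaces with conic sections. Let $\nabla u(x_0)\ne0$. Write the level hypersurface near $x_0$ as a graph over its tangent hyperplane, with Taylor expansion $h_2+h_3+\cdots$. The sections by planes containing the normal line are arcs of ellipses. Hence $h_2$ is definite. Substituting $y=h_2t^2+h_3t^3+\cdots$ into the equation $y=h_2t^2+\alpha ty+\beta y^2$ of such a section and eliminating $\alpha,\beta$, we obtain Monge's equation
$$
h_2^2h_5-3h_2h_3h_4+2h_3^3=0.
$$
A definite form in $n-1\ge2$ variables is irreducible over $\R$, so $h_2$ divides $h_3$. This holds at every point. By Section \ref{S2.3}, the level hypersurface lies near $x_0$ in a nondegenerate quadric $\mathcal E$. Each plane containing the normal line at $x_0$ meets $\mathcal E$ in exactly the corresponding ellipse. Thus $\mathcal E$ is the union of these ellipses. It lies in a level set of $u$ and in the bounded set $\{\nabla u\ne0\}$. So it is an ellipsoid $\{q=1\}$.

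The nearby levels of $u$ are radial graphs over $\mathcal E$, and they fill a neighborhood of it. A two-dimensional plane $\Pi$ through the center of $\mathcal E$ cuts this neighborhood in an annulus on which $d(u|_\Pi)\ne0$. By the planar case, $q$ is constant on the level curves of $u$ in this annulus. Any two points lie on such a plane, so $q$ is constant on each nearby level. By connectedness, the component of $\{\nabla u\ne0\}$ containing $x_0$ is a shell $\{r_1<q<r_2\}$, and $\nabla u=2\lambda(q)\nabla q$ on it.

Finally, fix an ellipsoid $\{q=r\}$ of this shell. Any two of its points lie on a central plane section, so they satisfy \eqref{8.1}. Choose affinely independent points $z_0,\dots,z_n$ on the ellipsoid. Let $v+Rx$ be the affine field that agrees with $m$ at these points. By \eqref{8.1}, $\langle R(z_i-z_j),z_i-z_j\rangle=0$ for all $i,j$, so $R$ is skew-symmetric. For any point $x$ of the ellipsoid, \eqref{8.1} then shows that $m(x)-v-Rx$ is orthogonal to all the vectors $x-z_i$, and hence is zero. Therefore $m=v(q)+R(q)x$ on the shell. Since $f=m+\frac12\nabla u$ and $g=m-\frac12\nabla u$, we obtain \eqref{3.1}. Theorem \ref{Th3.1} is proved.

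\end{document}
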